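# Sums of two subspaces and polynomial identities

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** By a theorem of Kępczyk, a ring that is the sum of two PI subrings is itself PI. We show that the corresponding statement for two additive subgroups is false. Over any field of characteristic different from 2, we exhibit multilinear polynomials $f_+$ and $f_-$ such that every associative algebra embeds in a simple algebra $V\oplus W$, where $f_+$ vanishes on the subspace $V$ and $f_-$ vanishes on the subspace $W$. In characteristic zero both polynomials have degree 60.

AMS classification codes: 16R10, 16S15, 20C30.

## 1. Introduction

Let a ring $R$ be the sum of two subrings $V$ and $W$. Kegel [Ke] proved that $R$ is nilpotent if both summands are. Bahturin and Giambruno [BG] proved that $R$ satisfies $[x,y][z,t]=0$ if both are commutative. Beidar and Mikhalev [BM] asked whether $R$ satisfies a polynomial identity whenever $V$ and $W$ do. After a number of partial answers, see [KP, FGL, KLP], this was confirmed by Kępczyk [K].

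The first two results do not need the summands to be closed under multiplication. A commuting set generates a commutative subring. If $V^r=W^s=0$, then $V^{r-1}RW^{s-1}=0$, and nilpotency of $R$ follows by induction on $r+s$. Sums in which one summand is only an additive subgroup have also been studied, recently in [AK]. This leads to the Beidar–Mikhalev problem for subgroups: is a ring PI if it is the sum of two additive subgroups, each satisfying a polynomial identity? To our knowledge it has remained open. The known negative results concern other situations. Bokut [Bo] embedded an arbitrary algebra in a simple sum of three nilpotent subalgebras. Fagundes and Koshlukov [FK] gave a counterexample for graded identities, in which the summands are not PI.

We answer the question in the negative, in every characteristic except 2. As in [Bo], the summands are adjoined by generators and relations. For each monomial $u$ we take a new element $y$ of larger degree, and place $y$ in $V$ and $y-u$ in $W$. The difficulty is to prove that imposing identities on $V$ and $W$ does not collapse the algebra. The composition, or diamond, lemma [Bo, Be] gives no direct help. In the degree-lexicographic order, every long enough decreasing word in the $y$'s is a leading word for both families of relations.

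Instead we choose identities whose overlaps are excluded by their symmetry types. The corresponding idempotents of the symmetric group do not all commute, but they commute modulo an ideal that is nilpotent modulo a prime $p$. It follows that the leading parts of the relations have only trivial syzygies, as happens for Anick's strongly free sets [A]. This is enough for the embedding.

## 2. Symmetrizers and their overlaps

We fix a field $k$ of characteristic different from 2. Algebras are associative and unital unless stated otherwise. A subspace of an algebra *satisfies* a nonzero multilinear polynomial if the polynomial vanishes whenever all its arguments lie in that subspace.

Let $p$ be the characteristic of $k$ if it is positive, and let $p=3$ otherwise. In both cases $k$ is an algebra over the local ring $\mathbb Z_{(p)}$. Put
$$a=\frac{p+1}{2},\qquad \Lambda_n=\mathbb Z_{(p)}[S_n].$$
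For a subset $S\subset\{1,\dots,n\}$ with $a$ elements, define
$$P^+_S=\frac1{a!}\sum_{\sigma\in \mathrm{Sym}(S)}\sigma,\qquad P^-_S=\frac1{a!}\sum_{\sigma\in \mathrm{Sym}(S)}\mathrm{sgn}(\sigma)\,\sigma .$$
These are idempotents of $\Lambda_n$, since $a<p$. For a transposition $\tau$ of two points of $S$,
$$\tau P^\pm_S=P^\pm_S\tau=\pm P^\pm_S. \tag{1}$$

**Proposition 1.** *Suppose $|S\cap S'|=1$, and let $P,Q$ be $P_S^+,P^-_{S'}$ in either order. Then*
$$PQPQ=\frac{p}{a^2}\,PQ .$$

*Proof.* The set $S\cup S'$ has $2a-1=p$ elements, so we may compute in $\mathbb Q[S_p]$. By Young's rule, $P_S^+$ is nonzero on an irreducible module only if its diagram has a row of length at least $a$. Likewise $P^-_{S'}$ requires a column of length at least $a$. Hence $PQ$ vanishes on all irreducible modules except the hook $(a,1^{a-1})$, which has dimension $\binom{2a-2}{a-1}$.

On the hook, $P_S^+$ has rank one, again by Young's rule. Therefore $(PQ)^2=t\,PQ$, where $t$ is the trace of $PQ$ on the hook. The groups $\mathrm{Sym}(S)$ and $\mathrm{Sym}(S')$ intersect trivially, so the coefficient of the identity in $PQ$ is $(a!)^{-2}$. Taking the trace in the regular representation gives $t\binom{2a-2}{a-1}=p!/(a!)^2$, that is, $t=p/a^2$. $\blacksquare$

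We now arrange such idempotents along a row of places. A *block* is a set of $a$ places with a sign. A place belonging to no block is *free*. A *tooth* is a negative block of consecutive places followed by $a-1$ free places, so it has length $p$.

**Definition 1.** For $\varepsilon=\pm$, the *pattern of type $\varepsilon$* consists of the following parts, from left to right:

1. three teeth;
2. $2pa$ places, divided into the residue classes $C_0,\dots,C_{2p-1}$ modulo $2p$, with $C_i=C_0+i$, where $C_0$ is a negative block and the other classes are positive blocks;
3. a block of consecutive places with sign $\varepsilon$;
4. two teeth;
5. $N$ adjacent positive blocks of consecutive places;
6. $a-1$ free places followed by a positive block of consecutive places.

Parts 1–4 have total length $\ell=5p+2pa+a$, and $N$ is the least integer with $Na\ge \ell-1$. The length of the pattern is $m=\ell+Na+p$.

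Note that $m>6p$ and $3p<\ell\le m-3p$.

A *window* $\alpha$ in $\{1,\dots,n\}$ is an interval of $m$ places carrying a translate of one of the two patterns. Let $E_\alpha\in\Lambda_n$ be the product of the idempotents $P^\pm_S$ over its blocks $S$, taken with their signs. It is an idempotent, and $E_\alpha$ commutes with $E_\beta$ if the intervals are disjoint.

Two windows *overlap* if they are distinct and their intervals meet. This includes windows of different types on the same interval. The *core* of an overlapping pair is the interval $\alpha\cup\beta$ without its first $3p$ and last $3p$ places.

**Proposition 2.** *Let $\alpha$ and $\beta$ overlap. There are blocks $S$ of $\alpha$ and $S'$ of $\beta$, of opposite signs, for which one of the following holds:*

*i) $S\cap S'$ contains two places of the core;*

*ii) $|S\cap S'|=1$, $|\alpha\cap\beta|\le 3p$, and $S\cup S'$ lies in the core and meets no other block of $\alpha$ or $\beta$.*

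*Proof.* Number the places so that $\alpha=[1,m]$ and $\beta=[d+1,d+m]$ with $0\le d<m$. The core contains all places $x$ with $3p<x\le d+\ell$.

*Case 1: $d<2p$.* If $d=0$, the types differ and we take the blocks of part 3. If $d>0$, the negative block $C_0$ of $\beta$ coincides with the positive block $C_d$ of $\alpha$. Either way i) holds.

*Case 2: $2p\le d<m-3p$.* Part 5 of $\alpha$ is the interval $[\ell+1,m-p]$. It contains part 4 of $\beta$ when $2p\le d\le Na$. It contains the first two teeth of $\beta$ when $\ell\le d\le m-3p$. Since $Na\ge\ell-1$, it always contains two consecutive teeth of $\beta$.

If $a\ge3$, the negative block of either tooth meets at most two positive blocks of $\alpha$, so it shares at least two places with one of them. If $a=2$, the two negative blocks start at places of different parity, so one of them coincides with a positive block of $\alpha$. The common places lie in $[\ell+1,d+\ell]$, and i) holds.

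*Case 3: $d\ge m-3p$.* Here $|\alpha\cap\beta|\le3p$, and one of the first three teeth of $\beta$ starts at a place $s\in[m-p+1,m]$. Take $S'=[s,s+a-1]$ and $S=[m-a+1,m]$. These blocks meet, because $p=2a-1$, and both lie in the core.

The only block of $\alpha$ in its last $p$ places is $S$, so $S'$ meets no other block of $\alpha$. Also $S\subset[s-a+1,s+p-1]$, and the only block of $\beta$ meeting this interval is $S'$. Thus i) holds if $|S\cap S'|\ge2$, and ii) holds otherwise. $\blacksquare$

We say that overlapping windows *clash* if they have blocks of opposite signs satisfying i). Distinct windows that do not clash share at most $3p$ places.

Let $\Omega$ be any set of windows in $\{1,\dots,n\}$. Denote by $\mathcal A$ the unital $\mathbb Z_{(p)}$-subalgebra of $\Lambda_n$ generated by the $E_\alpha$, $\alpha\in\Omega$. Denote by $\mathcal J$ its ideal generated by all products $E_\alpha E_\beta$ for overlapping windows. The quotient $\mathcal A/\mathcal J$ is commutative.

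**Proposition 3.** *For $r=|\Omega|^2+1$ one has $\mathcal J^r\subset p\Lambda_n$.*

*Proof.* *Step 1.* Let $\alpha,\beta$ overlap, and let a window $\gamma$ share at most $3p$ places with each of them. We claim that $\gamma$ misses their core.

It cannot lie inside $\alpha\cup\beta$, since $m>6p$. Hence it starts before both windows or ends after both. In the first case it meets $\alpha\cup\beta$ only within the first $3p$ places, and in the second only within the last $3p$.

*Step 2.* A monomial $E_{\alpha_1}\cdots E_{\alpha_t}$ vanishes if two of its windows clash.

Choose a clashing pair $\alpha_i,\alpha_j$, $i<j$, with $j-i$ minimal. By minimality, each $\alpha_h$ with $i<h<j$ differs from both and clashes with neither. By Step 1 it misses their core. Let $\tau$ transpose the two places given by i). Then $\tau$ commutes with all these $E_{\alpha_h}$. By (1), $E_{\alpha_i}$ and $E_{\alpha_j}$ absorb $\tau$ with opposite signs. So $E_{\alpha_i}\cdots E_{\alpha_j}$ equals its own negative and is zero.

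*Step 3.* The ideal $\mathcal J^r$ is spanned by monomials containing $r$ separate factors of the form $E_\alpha E_\beta$ with $\alpha,\beta$ overlapping. Take a nonzero monomial of this kind. Some such factor $E_\alpha E_\beta$ occurs twice.

By Step 2, no two windows of the monomial clash. Hence $\alpha,\beta$ satisfy ii), and by Step 1 all its other windows miss $S\cup S'$. Write $E_\alpha=PE'_\alpha$ and $E_\beta=QE'_\beta$, where $P$ and $Q$ are the idempotents of $S$ and $S'$. Then $P$ and $Q$ commute with $E'_\alpha$, with $E'_\beta$, and with the idempotents of the other windows.

The monomial is therefore a word in $P,Q$ multiplied by an element of $\Lambda_n$. This word contains $PQ$ twice, so after applying $P^2=P$ and $Q^2=Q$ it contains $PQPQ$. By Proposition 1 it lies in $p\Lambda_n$. $\blacksquare$

Let $M$ be a left $\Lambda_n$-module. Put $C=\bigoplus_{\alpha\in\Omega}E_\alpha M$, and write $[\alpha]v$ for an element $v\in E_\alpha M$ placed in the summand $\alpha$. Let $\partial\colon C\to M$ be the summation map $[\alpha]v\mapsto v$.

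**Proposition 4.** *The kernel of $\partial$ is spanned by the elements*
$$[\alpha]E_\alpha E_\beta x-[\beta]E_\alpha E_\beta x,\qquad \alpha\cap\beta=\emptyset,\quad x\in M. \tag{2}$$

*Proof.* Let $C'\subset\ker\partial$ be the span of these elements. Number the windows $1,\dots,s$, and put $G_1=1$, $G_{\alpha+1}=(1-E_\alpha)G_\alpha$. Then
$$G_\alpha+\sum_{\beta<\alpha}E_\beta G_\beta=1. \tag{3}$$
Define $\Phi\colon C\to C$ by
$$\Phi([\alpha]v)=\sum_{\beta<\alpha,\ \beta\cap\alpha=\emptyset}\bigl([\alpha]-[\beta]\bigr)E_\alpha E_\beta G_\beta v+\sum_{\beta}[\beta]E_\beta G_\beta v .$$
The first sum lies in $C'$, and the second depends only on $v=\partial([\alpha]v)$. Hence $\Phi(\ker\partial)\subset C'$.

Since $v=E_\alpha v$, the map $\Phi-\mathrm{id}$ is the restriction to $C\subset M^s$ of a matrix $\nu$ over $\mathcal A$. Its diagonal entries are
$$\nu_{\alpha\alpha}=E_\alpha\Bigl(G_\alpha-1+\sum_{\beta<\alpha,\ \beta\cap\alpha=\emptyset}E_\beta G_\beta\Bigr)E_\alpha .$$
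For $\beta\neq\alpha$,
$$\nu_{\beta\alpha}=\begin{cases}(1-E_\alpha)E_\beta G_\beta E_\alpha&\text{if }\beta<\alpha\text{ and }\beta\cap\alpha=\emptyset,\\ E_\beta G_\beta E_\alpha&\text{otherwise.}\end{cases}$$

All these entries vanish in the commutative ring $\mathcal A/\mathcal J$. On the diagonal this follows from (3), because the omitted terms contain $E_\alpha E_\beta$ with $\beta$ overlapping $\alpha$. In the first off-diagonal case it follows from $(1-E_\alpha)E_\alpha=0$. In the second, either $\beta$ overlaps $\alpha$, or $\beta>\alpha$ and $G_\beta$ has the factor $1-E_\alpha$.

By Proposition 3, $\nu$ is nilpotent modulo $p$. Let $\chi$ be its characteristic polynomial on the free $\mathbb Z_{(p)}$-module $\Lambda_n^s$. Then $\chi(t)$ is a power of $t$ modulo $p$, so $\chi(-1)$ is a unit of $\mathbb Z_{(p)}$. As $\chi(\nu)=0$, the matrix $1+\nu$ has an inverse that is a polynomial in $\nu$ over $\mathbb Z_{(p)}$.

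Thus $\Phi\,h(\Phi)=\mathrm{id}_C$ for some $h\in\mathbb Z_{(p)}[t]$. The map $h(\Phi)$ preserves $\ker\partial$, because $\Phi$ does. Consequently $\ker\partial\subset\Phi(\ker\partial)\subset C'$. $\blacksquare$

## 3. Sums of two subspaces

**Definition 2.** Let $H\subset S_m$ be the product of the symmetric groups of the blocks in Definition 1. For $\sigma\in H$, let $\chi_\varepsilon(\sigma)$ be the product of its signs on the negative blocks of the pattern of type $\varepsilon$. Put
$$f_\varepsilon(x_1,\dots,x_m)=\sum_{\sigma\in H}\chi_\varepsilon(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(m)} .$$

These are multilinear polynomials with coefficients $\pm1$, depending only on $p$.

Let $A$ be a nonzero algebra with a basis $\{1\}\sqcup B$. Let $Z$ be a set of letters, each having a positive integer degree. Form the free product $T=A*_k k\langle Z\rangle$, graded with $A$ in degree zero. It has a basis consisting of the strings in $B\sqcup Z$ with no two adjacent letters from $B$. We call these strings *words*.

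Let $Y$ be a set of nonempty words in $Z$ such that distinct occurrences of elements of $Y$ in a word never share a letter. For instance, one may take $Y=Z$. Let $\xi$ assign to each $y\in Y$ either zero or a word of degree less than $\deg y$. Put
$$y^+=y,\qquad y^-=y-\xi(y).$$
Denote by $I$ the ideal of $T$ generated by
$$f_\varepsilon(y_1^\varepsilon,\dots,y_m^\varepsilon),\qquad \varepsilon=\pm,\quad y_i\in Y. \tag{4}$$

**Lemma 1.** *$I\cap A=0$.*

*Proof.* *Step 1. The relations and their leading parts.* Let $S_n$ act on $(kY)^{\otimes n}$ by permuting the factors. Let $E_\pm\in\Lambda_m$ be the idempotents of the two patterns, and put $U_\varepsilon=E_\varepsilon(kY)^{\otimes m}$. This is a graded space.

For $r\in(kY)^{\otimes m}$, let $r^\varepsilon\in T$ be its image under $y_1\otimes\cdots\otimes y_m\mapsto y_1^\varepsilon\cdots y_m^\varepsilon$. Since $|H|$ is invertible in $k$, the relations (4) of type $\varepsilon$ span $\{r^\varepsilon: r\in U_\varepsilon\}$.

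Consider the graded space
$$F=(T\otimes U_+\otimes T)\oplus(T\otimes U_-\otimes T)$$
and the maps $\pi,\pi_0\colon F\to T$ given on the summand of type $\varepsilon$ by
$$\pi(u\otimes r\otimes v)=ur^\varepsilon v,\qquad \pi_0(u\otimes r\otimes v)=ur^+v .$$
Then $I=\pi(F)$. The map $\pi_0$ preserves degree, and $\pi-\pi_0$ lowers it.

*Step 2. The kernel of $\pi_0$.* Every word has a unique factorization $w_0y_1w_1\cdots y_nw_n$ with $y_i\in Y$, where the possibly empty words $w_i$ contain no element of $Y$. Conversely, every such expression is the factorization of a word. Call $(w_0,\dots,w_n)$ the *frame* of the word. Then $T$ is the direct sum, over all frames, of copies of $M=(kY)^{\otimes n}$.

For a given frame, let $\Omega$ consist of the windows of both types on those intervals $[i+1,i+m]\subset[1,n]$ for which $w_{i+1},\dots,w_{i+m-1}$ are empty. Decompose the two factors $T$ in $F$ by frames. This identifies $F$ with the direct sum, over all frames, of the spaces $\bigoplus_{\alpha\in\Omega}E_\alpha M$. On each of them $\pi_0$ is the map $\partial$.

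By Proposition 4, $\ker\pi_0$ is spanned by the homogeneous elements
$$c=u\otimes r\otimes wq^+v-ur^+w\otimes q\otimes v . \tag{5}$$
Here $u,w,v$ are words, and $r\in U_\varepsilon$, $q\in U_\delta$ are homogeneous. The first term lies in the summand of type $\varepsilon$ and the second in that of type $\delta$.

For such an element put
$$c'=u\otimes r\otimes w(q^+-q^\delta)v-u(r^+-r^\varepsilon)w\otimes q\otimes v .$$
Then $\pi(c')=\pi(c)$, since the two terms $ur^\varepsilon wq^\delta v$ cancel. All components of $c'$ have degree less than that of $c$. By linearity, every element of $\ker\pi_0$ of degree $D$ has the same image under $\pi$ as a sum of elements of degree less than $D$.

*Step 3. Conclusion.* Let $0\ne x\in I$. Write $x=\pi(c)$ with the top degree $D$ of $c$ as small as possible, and let $c_D$ be the top component. By Step 2 and minimality, $\pi_0(c_D)\neq0$. This element is the component of $x$ in degree $D$, and $D\ge m>0$. Hence $x\notin A$. $\blacksquare$

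**Theorem 1.** *Let $k$ be a field of characteristic different from 2. Every associative $k$-algebra embeds in a simple algebra $R=V\oplus W$, where the subspace $V$ satisfies $f_+$ and the subspace $W$ satisfies $f_-$. In particular, a ring that is the sum of two additive subgroups with polynomial identities need not be PI.*

*Proof.* Adjoin a unit to the given algebra and call the result $A_0$. Let it act on the direct sum of $\kappa$ copies of itself, where $\kappa\ge\dim A_0$ is an infinite cardinal. Every nonzero element acts with rank $\kappa$. So $A_0$ embeds in the quotient $A$ of the algebra of all linear operators by the ideal of operators of rank less than $\kappa$. The algebra $A$ is simple and unital.

Define $Z=Z_1\sqcup Z_2\sqcup\cdots$ recursively. The set $Z_j$ consists of letters of degree $j$, in bijection $\xi$ with the words of degree $j-1$. Those words involve only $B$ and $Z_1,\dots,Z_{j-1}$, so the definition makes sense. Take $Y=Z$.

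By Lemma 1, $A$ embeds in $T/I$. Let $R$ be the quotient of $T/I$ by a maximal ideal. The unital map $A\to R$ is injective, because $A$ is simple.

Let $V$ and $W'$ be the subspaces of $R$ spanned by the images of the $y^+$ and of the $y^-$, respectively. By (4) and multilinearity, they satisfy $f_+$ and $f_-$. Every word equals $\xi(y)=y^+-y^-$ for some $y$, so $R=V+W'$. Take for $W$ a complement to $V\cap W'$ in $W'$.

The last assertion follows by starting with a free algebra of rank two. $\blacksquare$

Both summands satisfy the single polynomial $f_+(x_1,\dots,x_m)f_-(x_{m+1},\dots,x_{2m})$.

## 4. Examples

*1. The identities in characteristic 0 and 3.* Here $p=3$, $a=2$, $\ell=29$, $N=14$ and $m=60$. Write $x\circ y=xy+yx$, and put
$$h=\sum_{\delta\in\{0,1\}^6}(-1)^{\delta_1}\,x_{1,\delta_1}\cdots x_{6,\delta_6}\;x_{1,1-\delta_1}\cdots x_{6,1-\delta_6}.$$
Then
$$f_\pm=([x,y]z)^3\cdot h\cdot(xy\pm yx)\cdot([x,y]z)^2\cdot(x\circ y)^{14}\cdot z\,(x\circ y),$$
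where every factor, including each factor of a power, is written in its own variables.

*2. A finitely generated simple algebra.* Suppose $A$ has at most countable dimension. Let $Z=\{z_1,z_2\}$, with both letters of degree one, and let $Y$ consist of the words
$$y_n=z_1^2z_2^nz_1z_2,\qquad n\ge1 .$$
Each of them ends in $z_2$ and contains $z_1^2$ only at its start, and none is a prefix of another. So distinct occurrences cannot share a letter.

Enumerate the words of $T$ as $u_1,u_2,\dots$, and choose $n_1<n_2<\cdots$ with $n_i\ge\deg u_i$. Put $\xi(y_{n_i})=u_i$, and let $\xi$ vanish on the rest of $Y$. By Lemma 1, $T/I$ contains $A$. It is generated by $A$ and two more elements, and it is the sum of two subspaces satisfying $f_+$ and $f_-$.

Now take for $A$ the Leavitt algebra with generators $s_1,s_2,t_1,t_2$ and relations $t_is_j=\delta_{ij}$, $s_1t_1+s_2t_2=1$. It is simple [Le] and contains $\mathrm{Mat}_{2^n}(k)$ for every $n$. Passing to a simple quotient as in Theorem 1, we obtain a finitely generated simple algebra $V\oplus W$ that is not PI.

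*3. Finite-dimensional nilpotent algebras.* For every $n$ there is a finite-dimensional nilpotent algebra, without unit, that is the sum of two subspaces satisfying $f_+$ and $f_-$ but satisfies no multilinear polynomial of degree at most $n$.

Take $A=k\langle x_1,\dots,x_n\rangle$, with $B$ the set of nonempty monomials. Define $Y=Z$ as in Theorem 1, but assign no letter to the empty word or to a word consisting of one letter of $Z$. Introduce a second grading by $|x_i|=1$ and $|y|=|\xi(y)|$.

There are finitely many words of each second degree $d$. Indeed, $\xi(y)$ is either an element of $B$ or a product of at least two letters of smaller second degree, and we may use induction on $d$.

The ideal $I$ is homogeneous for the second grading. So $R=T/I$ is graded with finite-dimensional components, and it contains $A$ by Lemma 1. Every nonempty word is some $y^+$ or some $y^+-y^-$. Hence $R_{>0}/R_{>n}$ has the required decomposition. No nonzero polynomial of degree at most $n$ without constant term vanishes on the images of $x_1,\dots,x_n$. For a finite field $k$, these examples are finite rings.

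*4. Lie algebras.* Every Lie algebra over $k$ embeds in a Lie algebra that is the sum of two subspaces satisfying a fixed nonzero multilinear Lie polynomial.

Apply Theorem 1 to the universal enveloping algebra, and consider $R$ with the commutator. To find the polynomial we count monomials, in the manner of Latyshev [La]. Cut a multilinear monomial of degree $n=jm$ into $j$ segments of length $m$. If the indices decrease along a segment, then $f_+$ expresses the monomial, as a function on $V^n$, through lexicographically smaller ones.

Thus the multilinear polynomials of degree $n$ that vanish on $V$ have codimension at most $n!\,(1-1/m!)^j$. The same holds for $W$. For large $j$ the sum of the two bounds is less than $(n-1)!$, the dimension of the space of multilinear Lie polynomials. So some nonzero multilinear Lie polynomial follows from $f_+$ and also from $f_-$, and it vanishes on both subspaces.

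## 5. On decompositions of matrix algebras

Example 3 has no counterpart among full matrix algebras.

**Theorem 2.** *Suppose $\mathrm{Mat}_n(k)=V+W$, where each of the two subspaces satisfies a multilinear polynomial of degree $d$. Then $n\le2d^2$.*

*Proof.* We may assume that $k$ is algebraically closed. The subspaces of dimension $\dim V$ that satisfy the polynomial of $V$ form a nonempty closed subset of a Grassmannian. It is stable under conjugation by invertible diagonal matrices. By Borel's theorem, a torus acting on a nonempty projective variety has a fixed point. To bound $\dim V$, we may therefore assume that $V$ is spanned by diagonal matrices and by some matrix units $e_{ij}$, $i\ne j$.

Regard these units as the arrows of a directed graph on $\{1,\dots,n\}$. It has no directed path through $d+1$ distinct vertices. Indeed, the $d$ units along such a path have a nonzero product in exactly one order, so they violate the identity when substituted suitably.

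We use the Gallai–Roy colouring. Choose a maximal acyclic set of arrows, and colour each vertex by the length of the longest path in this set ending at it. At most $d$ colours occur. The ends of every arrow of the graph are joined, in one direction or the other, by a path in the chosen set, so they have different colours. Hence at most $(1-1/d)n^2/2$ pairs of vertices are adjacent.

The pairs joined in both directions form an undirected graph with no path through $d+1$ vertices. In any of its subgraphs, an end of a longest path has at most $d-1$ neighbours. Removing such vertices one at a time shows that there are at most $(d-1)n$ of these pairs. Adding the diagonal, we get
$$\dim V\le\Bigl(1-\frac1d\Bigr)\frac{n^2}{2}+dn .$$
The same bound holds for $W$, and $n^2\le\dim V+\dim W$ gives $n\le2d^2$. $\blacksquare$

## 6. Remarks

Characteristic 2 is not covered by Theorem 1. The construction rests on the opposite signs in (1), and we do not know whether a counterexample exists over such a field.

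Lemma 1 also depends on the two polynomials being different. If the same polynomial were imposed on the $y^+$ and on the $y^-$, the two families of relations would have equal leading parts. Their differences would give relations of lower degree that are not accounted for by (5). Part 3 of the pattern is there to prevent this.

Finally, Fagundes and Koshlukov [FK] point out that no analogue of Kępczyk's theorem is known for sums of two Lie subalgebras. The case of nilpotent summands is raised in [Z, §2]. Our summands are not closed under the commutator, so Example 4 does not decide this question. It shows that a proof for arbitrary identities would have to use that closure.

## References

[A] D. Anick, Non-commutative graded algebras and their Hilbert series, J. Algebra 78 (1982), 120–140.

[AK] R. R. Andruszkiewicz, M. Kępczyk, On rings which are sums of subrings, published online by Cambridge University Press, 21 February 2025.

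[BG] Yu. Bahturin, A. Giambruno, Identities of sums of commutative subalgebras, Rend. Circ. Mat. Palermo (2) 43 (1994), 250–258.

[BM] K. I. Beidar, A. V. Mikhalev, Generalized polynomial identities and rings that are sums of two subrings, Algebra i Logika 34 (1995), 3–11.

[Be] G. M. Bergman, The diamond lemma for ring theory, Adv. Math. 29 (1978), 178–218.

[Bo] L. A. Bokut, Embeddings into simple associative algebras, Algebra i Logika 15 (1976), 117–142.

[FGL] B. Felzenszwalb, A. Giambruno, G. Leal, On rings which are sums of two PI-subrings: a combinatorial approach, Pacific J. Math. 209 (2003), 17–31.

[FK] P. Fagundes, P. Koshlukov, On sums of gr-PI algebras, arXiv:2307.06112.

[K] M. Kępczyk, A ring which is a sum of two PI subrings is always a PI ring, Israel J. Math. 221 (2017), 481–487.

[Ke] O. H. Kegel, Zur Nilpotenz gewisser assoziativer Ringe, Math. Ann. 149 (1963), 258–260.

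[KLP] I. Kaygorodov, A. Lopatin, Yu. Popov, Identities of sum of two PI-algebras in the case of positive characteristic, arXiv:1411.7395.

[KP] M. Kępczyk, E. R. Puczyłowski, Rings which are sums of two subrings, J. Pure Appl. Algebra 133 (1998), 151–162.

[La] V. N. Latyshev, On Regev's theorem on identities in a tensor product of PI-algebras, Uspekhi Mat. Nauk 27 (1972), no. 4, 213–214.

[Le] W. G. Leavitt, The module type of homomorphic images, Duke Math. J. 32 (1965), 305–311.

[Z] P. Zusmanovich, Lie algebras and around: selected questions, arXiv:1608.05863.
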